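\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cc}{\mathcal C}
\newcommand{\kk}{\mathcal K}
\newcommand{\xx}{\mathcal X}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\col}{\searrow}

\begin{document}

\title{Tailoring in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_t\subset(\C^*)^n$ be a family of $d$-dimensional varieties whose initial degenerations are linear up to isogeny. This covers hyperplane arrangement complements, families with smooth tropicalization, and generic complete intersections. We deform $\Log_t\colon(\C^*)^n\to\R^n$ by an ambient isotopy, arbitrarily small as $t\to0$, so that it maps $X_t$ onto its tropical variety with all fibers of dimension exactly $d$. The new map is trivial over each open cell, and its fiber there is a skeleton of the initial degeneration. This extends the tailoring of the pair of pants by Ruddat and Zharkov to every codimension.
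\end{abstract}
\maketitle

\section{Introduction}

A $d$-dimensional subvariety of $(\C^*)^n$ has real dimension $2d$, and its tropicalization $V\subset\R^n$ has dimension $d$. One would like a torus fibration of the ambient space that maps the variety onto $V$ with $d$-dimensional fibers. The map $\Log$ does not do this, because the amoeba is thicker than $V$. For the pair of pants $\{1+z_1+\dots+z_n=0\}$, Ruddat and Zharkov repaired the defect by an ambient isotopy \cite[Theorem 10 and Proposition 7]{RZ}.

Our main result, Theorem \ref{thm:main}, does this in every codimension. It applies to any family $X_t$ whose initial degenerations are linear up to isogeny. In particular it applies to the complement of every essential complex hyperplane arrangement, to every family with smooth tropicalization, and to generic complete intersections with arbitrary Newton polytopes. After the isotopy, $X_t$ maps onto $V$ and is a product over each open cell. Over a $k$-cell the fiber is a $k$-torus times a $(d-k)$-dimensional polyhedron. The isotopy extends to the compactification and can be made as small as we wish by taking $t$ small. Thus even for the pair of pants we gain something: the arguments need to be moved only by an arbitrarily small amount.

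The closest earlier results concern hypersurfaces. Mikhalkin \cite{Mi} constructed stratified torus fibrations of hypersurfaces over their tropical limits. An extension of the isotopy of \cite{RZ} to general hypersurfaces is indicated there, see also \cite{RZ2}. Kerr and Zharkov \cite{KZ} and Kim and Nisse \cite{KN} compared hypersurfaces with their phase tropical limits. An ambient isotopy to the phase tropical pair of pants was given by Caputo \cite{Ca} for $n=2$ and by Zharkov \cite{Zh} for all $n$. A phase tropical variety does lie over $V$, but its fibers are closed coamoebas, whose dimension can be as large as $\min(n,2d)$. For us it is an intermediate step, and the problem is to bring the fibers down to dimension $d$.

There are two obstacles. First, a general arrangement has no substitute for the permutahedral skeleton used in \cite{RZ}. The Andreotti--Frankel theorem gives only an abstract $d$-dimensional homotopy type. We prove that the closed coamoeba of any $d$-dimensional linear space \emph{collapses} to a $d$-dimensional polyhedron (Theorem \ref{thm:skeleton}). Second, the skeleta that belong to adjacent cells of $V$ are unrelated. We do not try to match them. Instead we realize each collapse of a fiber by an arbitrarily fine ambient isotopy which leaves the topological type of all other fibers unchanged (Lemmas \ref{lem:unzip} and \ref{lem:cell}). The cells can then be treated one at a time.

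Two features of \cite{RZ} are not retained. Our isotopy is topological rather than PL, and our model is not a subcomplex of the product of $V$ with a single skeleton, since the fibers move inside the torus. Some hypothesis on the initial degenerations is necessary (Remark \ref{rem:necessary}). We do not know whether their smoothness alone is sufficient.

\section{Geometry of linear coamoebas}

\subsection{Notations}
We write points of $T=(\C^*)^n$ as $z=e^{-y+i\theta}$ with $y\in\R^n$ and $\theta=\arg z\in\T^n$. This identifies $T$ with $\R^n\times\T^n$, and $\R^n$ acts by translating $y$. The {\bf closed coamoeba} $\cc(M)$ of a subvariety $M\subset T$ is the closure of $\arg M$.

We call $M$ {\bf linear} if $M=L\cap T\neq\emptyset$ for an affine subspace $L\subset\C^n$. We call it {\bf virtually linear} if it is the preimage of a linear variety under an isogeny $T\to T$. Preimages of linear varieties under surjective homomorphisms $T\to(\C^*)^m$ are virtually linear, as one sees by adding $n-m$ characters.

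A {\bf box} $B\subset\T^n$ is a product of $n$ closed arcs of length less than $\pi$, some of which may be points. Its relative interior is $B^\circ$. The set $\arg^{-1}(B^\circ)$ is a relatively open convex polyhedron in $\C^n$.

The word {\bf definable} refers to the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM}. We use the following known facts.

\begin{proposition}\label{prop:tame} In the definable category:
\begin{enumerate}
\item A compact set with finitely many closed subsets and a continuous function has a triangulation in which the subsets are subcomplexes and the function is linear on simplices. Two finite systems of compact polyhedra that are definably homeomorphic are PL homeomorphic.
\item A continuous map is trivial over each piece of a finite partition of its target, compatibly with finitely many given subsets. For a non-empty set $S$ one has $\dim(\bar S\setminus S)<\dim S$.
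\item A proper $C^1$ map from a locally closed Whitney stratified set to an open cube, which is a submersion on each stratum, is trivial compatibly with the strata.
\end{enumerate}
\end{proposition}

For (1) see \cite{Sh} and \cite[Theorems 2.1, 2.2]{Sh2}, for (2) see \cite[Chapters 4, 9]{vdD}, and for (3) see \cite[Theorem II.6.1]{Sh}. By (1), PL notions such as links, regular neighborhoods and collapses $A\col A'$ make sense for compact definable sets. A collapse becomes simplicial after subdivision \cite[Chapter II]{Hu}. We record two standard properties.
\begin{itemize}
\item[(C1)] If $A\col A'$ and $Q\subset A$ is closed, there is a closed $Q'\supset Q$ with $\dim Q'\le\dim Q+1$ and $A\col A'\cup Q'\col A'$. Indeed, order the simplicial collapses by decreasing dimension and stop at dimension $\dim Q+1$.
\item[(C2)] If $g\ge0$ is continuous on $A$ and $A'\subset A$ is closed, then for small $\epsilon$ we have $\{g\le\epsilon\}\cup A'\col\{g=0\}\cup A'$. Indeed, make $g$ linear on simplices, and collapse the truncated simplices that are not in $A'$ from their faces $g=\epsilon$.
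\end{itemize}
All sets and maps in the rest of this section are definable.

\begin{lemma}\label{lem:quotient}
Let $M$ be linear and invariant under a linear subspace $W\subset\R^n$, and let $W'$ be a complement of $W$.
\begin{enumerate}
\item If $B^\circ$ meets $\arg M$, the pair $(W'\times B^\circ,\ M\cap(W'\times B^\circ))$ is definably homeomorphic to a pair of vector spaces.
\item If $W$ is spanned by the cocharacters of a subtorus $S$, then $M/S$ is linear in suitable coordinates on $T/S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Homogenize $L$ with a coordinate $z_0$ of weight zero. The resulting linear space is the sum of its weight spaces for $W$. So the coordinates split into blocks, $M=M_0\times M_1\times\dots\times M_k$, and $M_1,\dots,M_k$ are invariant under scalars. Moreover $W$ lies in the span $W_1$ of the indicator vectors of the last $k$ blocks. Choose an index $i_s$ in each of these blocks. Then $M\cong(\C^*)^k\times(M\cap\{z_{i_1}=\dots=z_{i_k}=1\})$, which gives (2).

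The pair in (1) is the quotient of $(\arg^{-1}B^\circ,\ L\cap\arg^{-1}B^\circ)$ by $W$. It is therefore the product of $W_1/W$ with the quotient by $W_1$. The latter is the slice $\{\ell_s(z_{i_s})=1,\ 1\le s\le k\}$, where $\ell_s$ is a real linear form that is positive on the sector of $z_{i_s}$. This slice is a relatively open convex polyhedron with a non-empty affine section.
\end{proof}

By (2), the quotient of a virtually linear variety by a subtorus preserving it is virtually linear.

\subsection{Collapsing along fibers}
For a map $f\colon A\to D$ and a subset $A'\subset A$ we write $A'_s=A'\cap f^{-1}(s)$.

\begin{lemma}\label{lem:fiberwise}
Let $f\colon A\to D$ be a continuous map of compact sets and let $A'\subset A$ be closed.
\begin{enumerate}
\item If $A_s\col A'_s$ for all $s\in f(A)$, then $A\col A'$.
\item Suppose that for each $s\in f(A)$ either $A_s\col A'_s$, or $A'_s=\emptyset$ and $A_s$ is collapsible. Then $A$ collapses to a set $A''\supset A'$ such that $\dim(A''\setminus A')\le\dim D$ and the pair $(A'',A')$ satisfies the same hypothesis.
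\end{enumerate}
\end{lemma}

\begin{proof}
(1) Triangulate $D$ so that $(A,A')$ is trivial over each open simplex. By induction on the number of simplices, it suffices to collapse $f^{-1}(\sigma)\cup A'$ to $f^{-1}(\partial\sigma)\cup A'$ for a maximal simplex $\sigma$. If $\sigma$ is a vertex, this is the hypothesis. Otherwise let $\lambda$ be the distance to $\partial\sigma$ on $\sigma$, and let $\sigma_\epsilon=\{\lambda\ge\epsilon\}$. Over $\sigma_\epsilon$ we have the collapse
$$\sigma_\epsilon\times A_s\col(\sigma_\epsilon\times A'_s)\cup(\partial\sigma_\epsilon\times A_s).$$
What remains is $\{\lambda\circ f\le\epsilon\}\cup A'$, and (C2) applies.

(2) Let $d=\dim D$. We construct $A''=A'\cup S$ so that $A_s\col A''_s$ for all $s$; then (1) finishes the proof. Suppose that $S$ has been constructed over $D\setminus D_k$, where $D_k$ is closed of dimension at most $k$, that $S$ is closed in $f^{-1}(D\setminus D_k)$, and that $\dim S\le d$. We start with $D_d=D$ and $S=\emptyset$.

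The set $Q=\bar S\setminus S$ is closed, lies over $D_k$, and has dimension at most $d-1$. Triangulate $D_k$ so that $(A,A',Q)$ is trivial over the open simplices. Let $s\in f(A)$ lie in an open $k$-simplex. Then $\dim Q_s\le d-k-1$. Apply (C1) to $Q_s$ and the collapse of $A_s$ to $A'_s$, or to a point if $A'_s=\emptyset$; in the second case include that point in $Q'_s$. We get $Q'_s\supset Q_s$ of dimension at most $d-k$. Spread it over the open simplex by the trivialization and add it to $S$. After doing this for every $k$-simplex, continue with $D_{k-1}$ the $(k-1)$-skeleton.
\end{proof}

Call a compact set $A\subset\R^n$ {\bf slice-connected} if all the sets $A\cap\{\theta_1=c_1,\dots,\theta_j=c_j\}$, $0\le j\le n$, are connected or empty. This is a weak form of the semi-monotonicity of Basu, Gabrielov and Vorobjov \cite{BGV}.

\begin{lemma}\label{lem:slices}
If $\emptyset\ne A'\subset A\subset\R^n$ are both slice-connected, then $A\col A'$. In particular $A$ is collapsible.
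\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By the induction hypothesis, Lemma \ref{lem:fiberwise}(2) applies to $f=\theta_1$. So $A\col A''$ with $\dim(A''\setminus A')\le1$. The images $f(A'')=f(A)$ and $f(A')=[a,b]$ are intervals.

Let $\Gamma$ be the closure of $A''\cap\{f>b\}$, and suppose it is non-empty. It is a graph. Its fibers above $b$ are trees, and all but finitely many are points. Hence just above $b$ it is a definable arc, with a single limit point in $A''_b$. The graph $\Gamma$ is connected because its fibers and its image are. It has no cycle, since a cycle would lie in one fiber or meet infinitely many fibers twice. So $\Gamma$ collapses to its point over $b$. We treat $\{f<a\}$ in the same way. The remaining set $A''\cap f^{-1}[a,b]$ collapses to $A'$ by Lemma \ref{lem:fiberwise}(1).
\end{proof}

\subsection{The coamoeba and its skeleton}

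\begin{proposition}\label{prop:boxes}
Let $M$ be linear and $\cc=\cc(M)$. If $B'\subset B$ are boxes and $B'$ meets $\cc$, then $\cc\cap B\col\cc\cap B'$, and both sets are collapsible. The map $\arg\colon M\to\cc$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Take a decreasing sequence of $n$-dimensional boxes $B_k$ shrinking to $B$, with $B\subset B_k^\circ$. The set $\arg M\cap B_k^\circ$ is the image of a convex set. So $\cc\cap B$, which is the intersection of the closures of these sets, is connected or empty. Slices of boxes are boxes, so Lemma \ref{lem:slices} applies.

The non-empty sets $\cc\cap B^\circ$ with $\dim B=n$ form a basis of the topology of $\cc$. Each is exhausted by collapsible sets and has a non-empty convex preimage in $M$. A map that is a weak equivalence over every member of a basis is a weak equivalence \cite[Theorem 6]{Mc}.
\end{proof}

The homotopy equivalence passes to finite covers, hence to virtually linear varieties. We claim no novelty for it. It is close to the models of Bj\"orner and Ziegler \cite{BZ}, and we recall it also from work of Elmaazouz and Helminck on angle maps.

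A {\bf skeleton} of a $d$-dimensional variety $M$ is a compact subset of dimension at most $d$ to which $\cc(M)$ collapses.

\begin{theorem}\label{thm:skeleton}
Every virtually linear variety has a skeleton.
\end{theorem}

The cubical complex in the proof comes from a stratification of the kind used in \cite{BZ}. Grouping cells by the solution of a convex minimization problem is a known device, cf.\ \cite{BE}.

\begin{proof}
Collapses lift to finite covers, so let $M=L\cap T$ be linear of dimension $d$, and put $\cc=\cc(M)$.

Step 1: a cubical image of $\cc$.
Let $\Diamond\subset\C$ be the square with vertices $\pm1,\pm i$. Its boundary and the four rays through its vertices stratify $\C^*$, and we give $T$ the product stratification. The rays divide the circle into four {\bf cut points} and four arcs. This gives a cell structure on $\T^n$ whose closed cells $B=\prod B_i$ are boxes. Put
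$$\Pi(B_i)=\{\zeta\in\C\setminus\Diamond^\circ:\arg\zeta\in B_i\},\qquad \Pi_B=L\cap\prod_i\Pi(B_i).$$
These are closed convex polyhedra. Replacing $M$ by $gM$ with $g\in T$ only translates $\cc$, and we use this freedom to arrange the following.
\begin{itemize}
\item[(a)] $M$ is transverse to all strata of $T$.
\item[(b)] If a cell $B$ meets $\cc$, then $\Pi_B\ne\emptyset$.
\end{itemize}
Condition (a) holds for almost all $g$ by Sard's theorem. The set $B-\cc$ is the closure of $B-\arg M$, so they differ by a set of measure zero. Hence for almost all $g$, each cell that meets $\cc(gM)$ meets $\arg(gM)$. Multiplying $g$ by a large generic positive scalar then gives (b).

Let $q_1\colon S^1\to S^1$ be a monotone PL map that stretches the $\epsilon$-neighborhood of each cut point onto the dual edge and contracts the four remaining arcs to the dual vertices. Put $q=q_1\times\dots\times q_1$. Let $B^*$ be the cube dual to $B$. The cubes $B^*$ with $\Pi_B\neq\emptyset$ form a complex $\kk$. We claim that $q(\cc)=\kk$ for small $\epsilon$.

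For $s$ in the interior of $B^*$, the fiber $q^{-1}(s)$ is a box that is parallel and close to $B$. If $\Pi_B=\emptyset$, it misses $\cc$ by (b). If $\Pi_B\ne\emptyset$, then by (a) the map $\arg|_M$ is transverse to all faces of $B$. It therefore meets $B^\circ$ transversally, and so it meets all nearby parallel boxes. This proves the claim.

Step 2: $\kk$ collapses to a subcomplex of dimension at most $d$.
Let $z(B)$ be the unique point where $\psi(z)=\|z\|^2$ attains its minimum on $\Pi_B$. If $B'^*$ is a face of $B^*$, then $\Pi_B\subset\Pi_{B'}$. Hence $\psi(z(B'))\le\psi(z(B))$, with equality only if $z(B')=z(B)$. Group the cubes according to $z(B)$ and list the groups by non-decreasing $\psi$. Every initial union of groups is then a subcomplex.

Consider the group of a point $z$. The stratum of $z$ meets $L$ inside $\Pi_B$ for each $B$ in the group, so $z$ is critical for $\psi$ on this intersection. By (a),
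$$d\psi|_{T_zL}=\sum_i\xi_i(dz_i)|_{T_zL}$$
for unique real covectors $\xi_i$ on $\C$ that are conormal to the strata of the $z_i$. Now let $B$ be any cell containing $\arg z$. By the optimality criterion for convex programs, $z=z(B)$ if and only if there is such an expression with each $\xi_i$ non-negative on the tangent cone of $\Pi(B_i)$ at $z_i$. Covectors with this property are conormal to the strata, so they must be the given $\xi_i$. The condition therefore concerns each factor separately, and the group is a product $\prod\mathcal B_i$ of sets of dual cells of the circle.

If $z_i$ is not on a ray, $\mathcal B_i$ is a single vertex. If $z_i$ is on a ray, $\mathcal B_i$ consists of the dual edge and none, one or both of its endpoints. Unless $z_i$ is a vertex of $\Diamond$, at least one endpoint is present, because $\xi_i$ vanishes along the ray and so is non-negative on one side of it. In each $\mathcal B_i$, pair the edge with an endpoint whenever this is possible. At most one cell of $\mathcal B_i$ is left over, and it is an edge only if $z_i$ is a vertex of $\Diamond$.

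Match each cube of the group by using the first factor in which it is paired. This index can only decrease on passing to a larger cube of the group, so the matching is acyclic. At most one cube is unmatched. Its dimension is at most the number of $i$ for which $z_i$ is a vertex of $\Diamond$. By (a), these indices impose two real conditions each on $L$, all of them independent. Since $\dim_\R L=2d$, there are at most $d$ such indices.

Together the groups give an acyclic matching on $\kk$ with no unmatched cube of dimension above $d$. Removing the matched pairs from the top dimension downwards collapses $\kk$ to a subcomplex $\kk'$ of dimension at most $d$, see \cite{Fo}.

Step 3: lifting the collapses to $\cc$.
Consider an elementary collapse of a cube $c\times e$ from its free facet $c\times v$, where $e$ is an edge with endpoints $v,v'$. Put
$$A=\cc\cap q^{-1}(c\times e),\qquad A'=\cc\cap q^{-1}\big((c\times v')\cup(\partial c\times e)\big),$$
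and project $A$ to $c$. Over $\partial c$ the fibers of $A$ and $A'$ agree. Over an interior point $s$ they are the intersections of $\cc$ with $q^{-1}(s\times e)$ and $q^{-1}(s\times v')$. These are boxes, because $q_1^{-1}(e)$ has length $\pi-2\epsilon$, and the smaller one meets $\cc$ by Step 1. So $A\col A'$ by Proposition \ref{prop:boxes} and Lemma \ref{lem:fiberwise}(1).

It follows that $\cc\col\cc\cap q^{-1}(\kk')$. The map $q$ from the latter set to $\kk'$ has collapsible fibers, and Lemma \ref{lem:fiberwise}(2) with $A'=\emptyset$ completes the proof.
\end{proof}

\begin{remark}\label{rem:pants}
For the pair of pants, $\cc$ is the image in $\T^n$ of a permutahedron with the interior of an inscribed zonotope removed \cite[\S2]{RZ}. Collapsing radially shows that the complex $\Sigma$ of \cite{RZ} is a skeleton in our sense.
\end{remark}

\section{The tailored variety and the isotopy}

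\subsection{The degenerating family and its stratification}
Let $X$ be a reduced closed subscheme of pure dimension $d$ of the $n$-torus over the field of convergent Laurent series in $t$. For small $t>0$ it gives a variety $X_t\subset T$. Put $h=-1/\log t$ and $\Log_t z=\log_t|z|=hy$. The {\bf initial degeneration} at $x\in\R^n$ is the flat limit of $t^{-x}X_t$. The set of $x$ where it is non-empty is the {\bf tropical variety} $V$, a polyhedral complex of pure dimension $d$. We assume throughout:
\begin{itemize}
\item[($*$)] Every non-empty initial degeneration is, as a scheme, a virtually linear variety.
\end{itemize}

In particular the initial degenerations are smooth. We use the theory of tropical compactifications, see \cite{Te,LQ}, \cite[\S3]{HK} and \cite[\S12]{Gu}. It provides a finite rational polyhedral decomposition of $\R^n$, with $V$ as a subcomplex, for which the multiplication map $T\times\overline X\to\PP$ is smooth. Here $\PP$ is the toric degeneration defined by the decomposition, and $\overline X$ is the closure of $X$ in $\PP$. After refining, the recession cones form a unimodular fan. We fix any decomposition with these properties.

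On the interior of a cell $\tau$ the initial degeneration is constant. We denote it by $X_\tau$ and put $\cc_\tau=\cc(X_\tau)$. Let $N_\tau\subset\R^n$ be the linear space parallel to $\tau$. The corresponding subtorus preserves $X_\tau$. Applying Theorem \ref{thm:skeleton} to the quotient, we see that for a $k$-cell $\tau\subset V$ there is a skeleton of the form
\begin{equation}\label{eq:product}
\Sigma_\tau\cong\T^k\times\Sigma'_\tau,\qquad \dim\Sigma'_\tau\le d-k .
\end{equation}

Let $\Delta\supset\R^n$ be the compact manifold with corners defined by the recession fan. In integral coordinates in which a cone of the fan is $\R^J_{\ge0}$, its chart is $\R^{n-|J|}\times(-\infty,\infty]^J$. For the pair of pants one can take $\Delta$ to be the simplex. We embed $T$ in $Z=\Delta\times\T^n$ by $(\Log_t,\arg)$ and write $\bar X_t$ for the closure of $X_t$. The {\bf strata} of $Z$ are the products of the open faces of $\Delta$ with $\T^n$. We fix a metric on $Z$.

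For a cell $\tau$ let $\bar\tau$ be its closure in $\Delta$, and let $\Delta_\tau$ be $\bar\tau$ with the closures of the proper faces of $\tau$ removed. The set $\bar\tau$ meets the face $x_J=\infty$ exactly when $\R^J_{\ge0}$ lies in the recession cone of $\tau$, and there it equals the projection of $\tau$. It follows that $\bar\tau\cap\bar\tau'=\overline{\tau\cap\tau'}$. So the sets $\Delta_\tau$ partition $\Delta$, and $\Delta_\tau$ meets $\bar\tau'$ only if $\tau\subset\tau'$.

\begin{theorem}\label{thm:main}
Assume $(*)$, and choose any skeleton $\Sigma_\tau$ of $X_\tau$ for each cell $\tau\subset V$. For every $\epsilon>0$ there are a closed subset $\xx\subset\Delta\times\T^n$ and a number $t_0>0$ with the following properties.
\begin{enumerate}
\item For $0<t<t_0$ there is an ambient isotopy of $\Delta\times\T^n$ that takes $\bar X_t$ to $\xx$, preserves the strata, and moves no point by more than $\epsilon$.
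\item The image of $\xx$ in $\Delta$ is the closure of $V$.
\item For each cell $\tau\subset V$, the part of $\xx$ over $\Delta_\tau$ is the image of $\Delta_\tau\times\Sigma_\tau$ under a homeomorphism of $\Delta_\tau\times\T^n$ over $\Delta_\tau$, which is isotopic to the identity on each fiber.
\item Every fiber of $\xx$ over the closure of $V$ has dimension exactly $d$, and over $\Delta_\tau$ it is homotopy equivalent to $X_\tau$. For a $d$-cell $\tau$ it is a disjoint union of $d$-tori.
\end{enumerate}
\end{theorem}

We call $\xx$ a {\bf tailored variety}. If $\Psi$ is the end map of the isotopy, then $\Log_t\circ\Psi\colon T\to\R^n$ is a trivial torus bundle that maps $X_t$ onto $V$ with the fibers described. These may be taken in the form \eqref{eq:product}. For the pair of pants the central fiber may be taken to be that of \cite{RZ}, by Remark \ref{rem:pants}.

\begin{corollary}
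The conclusions of Theorem \ref{thm:main} hold in each of the following cases.
\begin{enumerate}
\item $X$ is a constant linear variety, that is, the complement of an essential hyperplane arrangement. Then $V$ is its Bergman fan.
\item $V$ is smooth, that is, locally a matroid fan with multiplicity one.
\item $X$ is defined by polynomials $f_s=\sum_{m\in A_s}c_{s,m}t^{\lambda_{s,m}}z^m$, $1\le s\le n-d$, with arbitrary finite sets $A_s$, arbitrary $c_{s,m}\in\C^*$ and generic integers $\lambda_{s,m}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We check $(*)$. Initial ideals of linear ideals are linear, which gives (1). For (2) see \cite[\S7]{KS}. In (3), genericity means that the $\lambda_{s,m}$ triangulate the Cayley configuration of the $A_s$. So at every $x$ the supports of the initial forms of the $f_s$ are simplices spanning independent directions. If none is a point, the initial forms cut out the preimage of a product of pairs of pants under a surjective homomorphism. They form a regular sequence, so they generate the initial ideal.
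\end{proof}

In case (1), changing $t$ only rescales $\Log_t$. So for every $\epsilon$ the arrangement complement itself can be tailored by an isotopy that changes arguments by less than $\epsilon$.

\begin{remark}\label{rem:necessary}
Smoothness of $X$ cannot replace $(*)$. The smooth curve $z_1=(1+z_2)^2$ has an end whose loop has class $(2,0)\in H_1(\T^2)$. If it could be tailored, the fibers far out on the rays of $V$ would be disjoint embedded circles, one for each end. But no embedded circle has class $(2,0)$.
\end{remark}

The proof has two parts. We first move $\bar X_t$ to the phase tropical variety, whose fibers are the $\cc_\tau$. Then we thin out these fibers.

\subsection{Collars and half-collars}
This subsection contains one topological lemma for each part.

Let $A$ be a compact definable set, let $h\ge0$ be a continuous definable function on it, and put $A_0=h^{-1}(0)$. Let $A_1,\dots,A_m$ be closed definable subsets, each equal to the closure of its part outside $A_0$. All homeomorphisms and collars below respect these subsets, and a cone structure on a set $F$ must make every non-empty $F\cap A_i$, $i\ge1$, a subcone. Triangulate as in Proposition \ref{prop:tame}(1).

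Let $\sigma$ be an open $k$-simplex of $A_0$. Let $u$ be a continuous definable map from an open subset of $A$ to $\R^k$ that restricts to a chart of $\sigma$. For a generic point $p$ of this chart, put $A^p=u^{-1}(u(p))$. Let $\rho\ge0$ be a continuous definable function near $p$ in $A^p$ whose only zero on $A_0$ is $p$. For $0<\epsilon\ll\delta\ll1$ we call
$$F=\{\rho\le\delta,\ h=\epsilon\}\subset A^p,\qquad \partial F=\{\rho=\delta,\ h=\epsilon\}$$
a {\bf Milnor fiber} at $\sigma$ and its frontier.

\begin{lemma}\label{lem:collar}
Suppose that every simplex of $A_0$ has a Milnor fiber which is a cone over its frontier. Then for small $h_1$ there is a definable homeomorphism $A_0\times[0,h_1]\to\{h\le h_1\}$ over $[0,h_1]$ which is the identity on $A_0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ and $\Lambda_0$ be the links of $\sigma$ in $A$ and in $A_0$. Let $E$ be the closed complement of a regular neighborhood of $\Lambda_0$ in $\Lambda$, with frontier $\partial E$. We first show that $(F,\partial F)\cong(E,\partial E)$.

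By Proposition \ref{prop:tame}(2), near $p$ the set $A$ is $\R^k\times A^p$, with $\sigma$ corresponding to $\R^k\times p$. So the link of $p$ in $A^p$ is $\Lambda$, and $\{\max(\rho,h)\le\delta\}$ is a cone over $\Lambda$. In this cone, $F$ is the frontier of a regular neighborhood of the cone over $\Lambda_0$, and $\partial F$ is its part in the base. By uniqueness of regular neighborhoods we may replace $h$ by a function that is linear on the simplices of the cone. Radial projection then identifies $(F,\partial F)$ with $(E,\partial E)$.

Next we show by descending induction on $\dim\sigma$ that $\Lambda$ is a cone over $\Lambda_0$. The link in $\Lambda$ of a simplex of $\Lambda_0$ is the link in $A$ of a simplex of $A_0$ larger than $\sigma$. So $\Lambda_0$ is locally collared in $\Lambda$, hence collared \cite[2.25, 4.21]{RS}. (The collar is built by pushing along local collars, so it respects the subsets.) Therefore $(\Lambda,\Lambda_0)\cong(E,\partial E)\cong(F,\partial F)$, which is a cone.

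Thus $A_0$ is locally collared in $A$, and it has a PL collar. Let $s$ be the collar coordinate, and subdivide so that both $s$ and $h$ are linear on simplices. For a point near $A_0$, multiply its barycentric coordinate at each vertex $v\notin A_0$ by $s(v)/h(v)$, and rescale the other coordinates by a common factor. This homeomorphism preserves simplices and turns $s$ into $h$.
\end{proof}

We say that an isotopy can be chosen {\bf arbitrarily fine} if, for any open cover given in advance, it can be chosen so that the track of each point lies in a member of the cover. This property is preserved by conjugation and by finite composition. A sufficiently fine isotopy of an open subset of a metric space extends by the identity to the whole space.

Let $O$ and $P$ be locally compact separable metric spaces and let $\alpha\colon P\times\R\times\R^m\to O$ be an open embedding. An {\bf $\alpha$-push} is a homeomorphism of $O$, with compact support in the image of $\alpha$, that preserves each {\bf $\alpha$-line} $\alpha(p\times\R\times w)$. Linear interpolation connects it to the identity through $\alpha$-pushes.

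\begin{lemma}\label{lem:unzip}
Let $\alpha,\beta\colon P\times\R\times\R^m\to O$ be open embeddings that agree on $P\times[0,\infty)\times0$, and suppose that the common image $R$ of this set is closed in $O$. Then there are homeomorphisms $a,b\colon O\setminus R\to O$ such that:
\begin{enumerate}
\item on each compact set, $a$ agrees with an $\alpha$-push and $b$ with a $\beta$-push;
\item $ba^{-1}$ is the end map of an arbitrarily fine isotopy of $O$, each stage of which is locally a composition of pushes.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $R$ with $P\times[0,\infty)$ and fix an open cover of $O$. Choose continuous functions $0=u_0\le u_1\le\cdots$ on $P$, tending to infinity, with compactly supported increments $\phi_j=u_j-u_{j-1}$. We require that the compact sets
$$D_j=\{(p,u): p\in\supp\phi_j,\ u_{j-1}(p)\le u\le u_{j-1}(p)+2\phi_j(p)\}$$
form a locally finite family that refines the cover. To obtain this, start with an increasing sequence of compactly supported functions that tends to infinity locally uniformly. Split each increment by a fine partition of unity, and then into many equal parts. Since $R$ is closed, the $D_j$ have open neighborhoods $U_j$ that form a locally finite family in $O$ and still refine the cover. Put $R_j=\{u\ge u_j(p)\}\subset R$.

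For $\eta_j>0$ define a homeomorphism $k_j$ of $P\times\R\times\R^m$ as follows. On the line $p\times\R\times w$, with $c=u_{j-1}(p)$, it is the identity outside $[c-\eta_j,\,c+2\phi_j(p)]$, it sends
$$c\ \longmapsto\ c+\phi_j(p)\max(0,\,1-|w|/\eta_j),$$
and it is linear on the two remaining intervals. Let $a_j=\alpha k_j\alpha^{-1}$ and $b_j=\beta k_j\beta^{-1}$. These pushes agree on $R_{j-1}$ and map it onto $R_j$. Their supports shrink to $D_j$ as $\eta_j\to0$. Put
$$H_0=\id,\qquad H_j=b_jH_{j-1}a_j^{-1}.$$
By induction, $H_j$ is the identity on $R_j$.

Fix an exhaustion of $O\setminus R$ by compact sets $E_j$ whose interiors cover it. We choose the $\eta_j$ successively, so small that:
\begin{itemize}
\item[(i)] both $S_j=\supp a_j\cup H_{j-1}^{-1}(\supp b_j)$ and $H_{j-1}(S_j)$ lie in $U_j$;
\item[(ii)] $\supp a_j$ misses $a_{j-1}\cdots a_1(E_j)$, and $\supp b_j$ misses $b_{j-1}\cdots b_1(E_j)$.
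\end{itemize}
Condition (i) can be met because $H_{j-1}$ fixes $D_j\subset R_{j-1}$ pointwise. Condition (ii) can be met because the two compact sets in it miss $R_{j-1}$.

By (ii), the compositions $a_j\cdots a_1$ stabilize on compact subsets of $O\setminus R$ to a map $a$. By local finiteness, their inverses stabilize on compact subsets of $O$. The limit of the inverses takes no value in $R$, because $a_j\cdots a_1(R)=R_j$ and $\bigcap R_j=\emptyset$. So $a\colon O\setminus R\to O$ is a homeomorphism. We define $b$ in the same way. Then $H_j$ stabilizes locally to $ba^{-1}$.

The map $H_{j-1}^{-1}H_j=(H_{j-1}^{-1}b_jH_{j-1})a_j^{-1}$ is supported in $S_j$. So by (i), either $H_j(z)=H_{j-1}(z)$, or $z$ and $H_j(z)$ both lie in $U_j$. By induction, either $H_j(z)=z$, or $z$ and $H_j(z)$ lie in a common $U_i$. Thus the displacements do not accumulate. The same holds along the isotopy from $H_{j-1}$ to $H_j$ obtained by interpolating $k_j$ linearly. The concatenation of these isotopies, and that of their inverses, is eventually constant on each compact set. It gives an isotopy from $\id$ to $ba^{-1}$ in which the track of $z$ stays in the star of $z$ with respect to the cover. Starting from a star refinement of the given cover proves (2).
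\end{proof}

\subsection{The phase tropical limit}
The {\bf phase tropical variety} (cf.\ \cite{Mi,NS,KZ}) is
$$Y=\bigcup_{\tau\subset V}\bar\tau\times\cc_\tau\ \subset Z .$$

We spell out what the smoothness of the multiplication map gives. Let $\PP_+$ be the non-negative part of $\PP$ over a short interval $0\le t\le t_1$. It is compact. For $t>0$, the map $\Log_t$ identifies its fiber with $\Delta$, and we write $\eta(x,t)$ for the point corresponding to $x$. The fiber over $0$ is a union of $\R^n$-orbits $O_\tau$, one for each cell. The varieties
$$X^\eta=\{g\in T: g\eta\in\overline X\}$$
are the fibers of a smooth family of closed submanifolds of $T$. For $x\in\R^n$ we have $X^{\eta(x,t)}=t^{-x}X_t$, and for $\eta\in O_\tau$ the variety $X^\eta$ is an $\R^n$-translate of $X_\tau$. The toric closure of $X_t$ is transverse to all orbits. Hence $\bar X_t$ is a submanifold with corners of $Z$, in the coordinates $r_j=|z_j|=t^{x_j}$ at infinity, and $(x,\theta)\in\bar X_t$ if and only if $e^{i\theta}\in X^{\eta(x,t)}$.

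The affine chart of $\PP$ for $\tau$ has coordinates $t^{\ell(x)}=e^{-\ell(x)/h}$, where $\ell$ runs through the integral affine functions that are non-negative on $\tau$. This has two consequences.
\begin{itemize}
\item[(L1)] If $\eta(x_k,t_k)$ converges to a point of $O_\tau$, then all limit points of $x_k$ lie in $\bar\tau$, and $\ell(x_k)/h_k$ is bounded for every $\ell$ that vanishes on $\tau$.
\item[(L2)] If $x\in\Delta_\tau$, then as $t\to0$ the point $\eta(x,t)$ converges to a point $\eta\in O_\tau$ with $X^\eta=X_\tau$. This path becomes $C^2$ after a substitution $t=|s|^N$.
\end{itemize}

For $\tau\subset\tau'$ the orbit $O_{\tau'}$ lies in the closure of $O_\tau$, so $\cc_{\tau'}\subset\cc_\tau$. Therefore the fiber of $Y$ over a point of $\Delta_\tau$ is $\cc_\tau$. By (L1), (L2) and compactness, $Y$ is exactly the set of limit points of $\bar X_t$ as $t\to0$.

For the pair of pants, an ambient isotopy to $Y$ is given in \cite{Zh}. We need the following version.

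\begin{proposition}\label{prop:limit}
For small $t\ge0$ there is a continuous family of definable homeomorphisms $\Phi_t$ of $Z$ that preserve the strata, with $\Phi_0=\id$ and $\Phi_t(Y)=\bar X_t$ for $t>0$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:collar} to $A=Z\times[0,h_0]$. The subsets are the closure of $\bigcup_{h>0}\bar X_t\times\{h\}$, which meets $h=0$ in $Y$, and the products of the closed strata of $Z$ with $[0,h_0]$. We take a triangulation that is also compatible with the sets $\bar\tau\times\T^n\times0$. It remains to compute Milnor fibers.

Step 1: choice of the slice.
An open simplex $\sigma$ of $Z\times 0$ lies over one $\Delta_\tau$ and over one open face $x_J=\infty$ of $\Delta$. Write $x=(x',x_J)$ in the corresponding chart, and note that $\R^J\subset N_\tau$. On $\T^n$ we use local coordinates $\theta_i$ pulled back by an isogeny that makes $X_\tau$ linear (any coordinates if $X_\tau=\emptyset$).

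Choose coordinates $u=(x'_I,\theta_{I'})$ that restrict to a chart of $\sigma$, and a generic point $p=(x^0,\theta^0)$ in that chart. Then the coordinates $x_J,x'_I$ are linearly independent on $N_\tau$, and $\theta^0_{I'}$ is a regular value of $\theta_{I'}$ on every $X_{\tau'}$. We take
$$\rho=\max\big(|x'-(x^0)'|,\ 1/x_j\ (j\in J),\ |\theta_i-\theta_i^0|/c_i\ (i\notin I')\big)$$
with constants $c_i>0$. The Milnor fiber is then $Q\times B$, with the subset $\bar X_t\cap(Q\times B)$, for small $t$. Here $B$ is a box and
$$Q=Q'\times[1/\delta,\infty]^J,\qquad Q'=\{x'_I=x^0_I,\ |x'-(x^0)'|\le\delta\}.$$
By Sard's theorem we may choose the $c_i$, and then arbitrarily small $\delta$, so that $\arg$ is transverse to all faces of $B$ on every $X_{\tau'}$. For small $\delta$, the set $Q$ meets $\bar\tau'$ only if $\tau\subset\tau'$.

Step 2: transversality.
We claim that there is a number $\kappa$ such that, for all small $t$, at every point of $\bar X_t\cap(Q\times B)$ the following functions have independent differentials on $\bar X_t$:
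\begin{itemize}
\item the $r_j$ for $j\in J$, and the $x'_i$ for $i\in I$;
\item those $\theta_i$ that are constant on the smallest face of $B$ containing $\theta$;
\item the radius $|x'-(x^0)'|$, provided it is at least $\kappa h$.
\end{itemize}

Suppose not. Then the claim fails at points $(x_k,\theta_k)$ with $t_k\to0$ and $\kappa=k$. Pass to a subsequence on which the list of functions and the set $J_0=\{j:r_j=0\}$ are constant, $\theta_k\to\theta$, and $\eta_k=\eta(x_k,t_k)$ converges to some $\eta\in O_{\tau'}$. If the radius is on the list, we also let the unit vectors $\nu_k$ in the direction of $x'_k-(x^0)'$ converge to $\nu$. By (L1), $\tau\subset\tau'$.

The $r_j$ with $j\in J_0$ are independent on $\bar X_t$ and cut out the boundary stratum of the point. So it suffices to show that the other functions are independent on that stratum. Pull them back to $X^{\eta_k}$. At $e^{i\theta_k}$ their differentials are non-zero multiples of
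$$dy_j\ (j\in J\setminus J_0),\qquad dy'_i\ (i\in I),\qquad d\theta_i,\qquad \langle\nu_k,dy'\rangle .$$
The tangent spaces of $X^{\eta_k}$ converge to that of $X^\eta$ at $e^{i\theta}$, so it is enough to check independence in the limit.

This tangent space contains $N_{\tau'}$, on which the $d\theta_i$ vanish. The listed $d\theta_i$ are independent by the choice of $B$, and the $dy_j,dy'_i$ are independent on $N_\tau\subset N_{\tau'}$. If the radius is on the list, then $|x'_k-(x^0)'|/h_k\to\infty$, so (L1) gives $\nu\in N_{\tau'}$. The vector $\nu$ is annihilated by all the listed forms except $\langle\nu,dy'\rangle$. So the forms are independent. This contradiction proves the claim, and we are free to increase $\kappa$.

Step 3: the cone structure.
We apply Proposition \ref{prop:tame}(3) three times. The first application is to $(r_j)_{j\in J}$. All data extend slightly beyond the closed cube, by allowing $r_j<0$ in $z_j=r_je^{i\arg z_j}$. It shows that the Milnor fiber is the product of $[1/\delta,\infty]^J$ with its part over the corner $x_J=\infty$.

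The second application is to the radius. It shows that this part is homeomorphic to its subset of radius at most $\kappa h$. After rescaling by $1/h$, that subset is the pair $(\Gamma,\ X^{\eta(x^0,t)}\cap\Gamma)$, where
$$\Gamma=\{y\in W':|y|\le\kappa\}\times B\subset T,\qquad W'=\{y_J=0,\ y'_I=0\}.$$
For large $\kappa$, the variety $X_\tau$ is transverse to all faces of $\Gamma$. The third application, along the path in (L2), identifies our pair with $(\Gamma,X_\tau\cap\Gamma)$.

Suppose that $X_\tau\cap\Gamma\neq\emptyset$. For large $\kappa$, Proposition \ref{prop:tame}(2) identifies the interior of this pair with $(W'\times B^\circ,\ X_\tau\cap(W'\times B^\circ))$. The space $W'$ has a complement inside $N_\tau$, so this is a pair of vector spaces by Lemma \ref{lem:quotient}(1). A compact pair with collared boundary is recovered from the one-point compactification of its interior by removing an open regular neighborhood of the added point. Hence $(\Gamma,X_\tau\cap\Gamma)$ is a standard ball pair.

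In all cases, then, $(\Gamma,X_\tau\cap\Gamma)$ is a cone over its boundary. The cube $[1/\delta,\infty]^J$ is a cone with apex $x_J=\infty$, and its faces at infinity are subcones. So their product is a cone over its frontier, as required.
\end{proof}

\subsection{Thinning the fibers and the proof of Theorem \ref{thm:main}}
We call a homeomorphism of $U\times\T^n$, for $U\subset\Delta$, {\bf vertical} if it preserves each fiber $x\times\T^n$ and is isotopic to the identity on it.

\begin{lemma}\label{lem:cell}
Let $\tau\subset V$ be a cell, let $U\subset\Delta$ be an open set containing $\Delta_\tau$ as a closed subset, and put $\Omega=U\times\T^n$ and $\Omega'=(U\setminus\Delta_\tau)\times\T^n$. There are an arbitrarily fine isotopy of $\Omega$ preserving the strata, with end map $H$, and a vertical homeomorphism $G$ of $\Omega'$ such that
$$H(Y\cap\Omega)=G(Y\cap\Omega')\cup(\Delta_\tau\times\Sigma_\tau).$$
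\end{lemma}

\begin{proof}
Triangulate $\T^n$ definably so that all $\cc_{\tau'}$ are subcomplexes and there are elementary simplicial collapses
$$\cc_\tau=C_0\col C_1\col\dots\col C_l=\Sigma_\tau .$$
Then $Y\cap(\R^n\times\T^n)$ is a subpolyhedron of $\R^n\times\T^n$. By Proposition \ref{prop:limit} this pair is definably homeomorphic to the smooth pair $(T,X_t)$. By Proposition \ref{prop:tame}(1) it is a locally flat PL manifold pair. So the link of each cell of $Y$ in it is a standard sphere pair.

Step 1: two charts.
Let $C_i\col C_{i+1}$ remove a simplex $\sigma$ and its free facet $f$. The open star of $f$ in $\T^n$ is $f^\circ\times E_f$, where $E_f$ is the open cone over the link of $f$. Translations along a complement $\R^e$ of $N_\tau$, followed by a radial rescaling, identify a neighborhood of $\Delta_\tau$ in $U$ with $\Delta_\tau\times\R^e$. We can do this so that each $\bar\tau'$ meeting the neighborhood becomes the product of $\Delta_\tau$ with a cone.

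So $\Omega$ has an open subset $P\times E$, where $P=\Delta_\tau\times f^\circ$ and $E=\R^e\times E_f$, in which $Y$ is $P\times E_Y$ for a subcone $E_Y$. The set
$$R=\Delta_\tau\times(C_i\setminus C_{i+1})=\Delta_\tau\times(f^\circ\cup\sigma^\circ)$$
is the product of $P$ with a ray, and this ray lies in both $E_Y$ and $0\times E_f$.

The pair $(E,E_Y)$ is the open cone over the link of $\tau\times f$, which is a standard sphere pair. Hence there is a homeomorphism $\R\times\R^m\to E$ that takes $[0,\infty)\times0$ to the ray and makes $E_Y$ a union of lines $\R\times w$. Likewise $E_f$ is the open cone over a sphere. Hence there is a second homeomorphism $\R\times\R^m\to E$, equal to the first on $[0,\infty)\times0$, whose lines have constant $\R^e$-coordinate. Multiplying by $P$ gives open embeddings $\alpha$ and $\beta$ into $\Omega$ that parametrize $R$ in the same way. Each $\alpha$-line lies in $Y$ or misses it. Each $\beta$-line lies in a fiber $x\times\T^n$. Lines of both kinds stay in one stratum.

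Step 2: induction along the collapses.
Suppose we have $H$ and $G$ as in the statement with $C_i$ in place of $\Sigma_\tau$, and that $H$ is the identity on $\Delta_\tau\times C_i$. For $i=0$ take the identity maps. Put $O=\Omega\setminus(\Delta_\tau\times C_{i+1})$. The set $R$ is closed in $O$. The embeddings $H\alpha$ and $\beta$ take values in $O$ and parametrize $R$ in the same way. Applied to them, Lemma \ref{lem:unzip} gives homeomorphisms $a,b\colon O\setminus R\to O$.

Since $H(Y\cap\Omega)$ is invariant under $H\alpha$-pushes,
$$a^{-1}\big(H(Y\cap\Omega)\cap O\big)=\big(H(Y\cap\Omega)\cap O\big)\setminus R=G(Y\cap\Omega').$$
The map $b$ commutes with the projection to $\Delta$, and it restricts to a vertical homeomorphism of $\Omega'$. We take the isotopy to $ba^{-1}$ so fine that it extends by the identity over $\Delta_\tau\times C_{i+1}$. Then
$$ba^{-1}H(Y\cap\Omega)=bG(Y\cap\Omega')\cup(\Delta_\tau\times C_{i+1}).$$
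All pushes involved preserve the strata. So $ba^{-1}H$ and $bG$ satisfy the induction hypothesis for $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
List the cells $\tau_1,\dots,\tau_N$ of $V$ by non-decreasing dimension. The sets $U_s=\Delta\setminus(\Delta_{\tau_1}\cup\dots\cup\Delta_{\tau_s})$ are open, and $\Delta_{\tau_{s+1}}$ is closed in $U_s$. We construct sets $Y=Y_0,Y_1,\dots,Y_N$ such that $Y_s$ has the form required in (3) over $\Delta_{\tau_1},\dots,\Delta_{\tau_s}$, and over $U_s$ it is the image of $Y$ under a vertical homeomorphism $G_s$ of $U_s\times\T^n$. We start with $G_0=\id$.

Given $Y_s$, apply Lemma \ref{lem:cell} to $\tau=\tau_{s+1}$ and $U=U_s$, and conjugate the isotopy by $G_s$. It is still arbitrarily fine. So we may assume that it extends by the identity to $Z$ and moves no point by more than $\epsilon/2N$. Let $Y_{s+1}$ be the image of $Y_s$ under its end map. Nothing has changed over the earlier cells. Over $\Delta_\tau$ the new set is $G_s(\Delta_\tau\times\Sigma_\tau)$, and over $U_{s+1}$ it is the image of $Y$ under $G_{s+1}=G_sG$. This completes the induction.

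Put $\xx=Y_N$. It satisfies (3). It satisfies (2) because $Y$ has no points over $U_N$. For small $t$, the isotopy $\Phi_{t'}\Phi_t^{-1}$, with $t'$ running from $t$ to $0$, takes $\bar X_t$ to $Y$ and moves no point by more than $\epsilon/2$. Following it by the $N$ isotopies above gives (1).

Finally, $\Sigma_\tau$ is homotopy equivalent to $\cc_\tau$, and so to $X_\tau$ by Proposition \ref{prop:boxes}. For a $d$-cell, $\cc_\tau$ is a finite union of parallel $d$-tori. It has no free faces, so it equals $\Sigma_\tau$. Every cell of $V$ is a face of a $d$-cell, so every $\cc_\tau$ contains such a torus, and its class in $H_d(\T^n)$ is non-zero. Hence $H_d(\Sigma_\tau)\neq0$ and $\dim\Sigma_\tau=d$. This proves (4).
\end{proof}

\end{document}
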